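\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newenvironment{proof}[1][Proof:]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\Ord}{Ord}
\newcommand{\Serre}{\mathit{Serre}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
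\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Derived periodicity for modular representations of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be the least power of the characteristic exceeding $r$. We show that the category of all $S_n$-modules whose composition factors have at most $r$ boxes below the first row is eventually periodic in $n$ with period $q$. So are the Ext groups between such modules, taken over the group algebra, together with their Yoneda products, in a range of degrees growing linearly with $n$. This strengthens the periodic equivalences of Henke--Koenig and Harman. The period is optimal. We also compute Ext in Deligne's pre-Tannakian category in characteristic $p$ in terms of symmetric groups.
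\end{abstract}

\section*{Introduction}

Let $k$ be a field of characteristic $p>0$, and write $\lambda(n)=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. Fix $r\ge0$ and let $q$ be the least power of $p$ with $q>r$. The main theorem of Harman's paper \cite{Har} concerns the abelian category $Rep(S_n)^{\le r}$ generated by the permutation modules $M(\lambda(n))$ with $|\lambda|\le r$. It says that for $n>2r$ this category depends only on $n$ modulo $q$.

That category need not be closed under extensions, and its Ext groups are not those of $kS_n$. For $r=0$, for instance, it is the category of vector spaces, whereas $\Ext^*_{S_n}(k,k)$ is the cohomology ring of the symmetric group. We ask whether the homological algebra of these modules over $kS_n$ is periodic too. The closest earlier results we know are the following.

\begin{itemize}
\item Periodic equivalences go back to Henke and Koenig \cite{HK}. Hone, Klein, Pauwels, Sherman, Yacobi and Zhang \cite{OTI} realized the equivalences between the categories $Rep(S_n)^{\le r}$ as restrictions of explicit, non-exact functors defined on all representations.

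\item Maliakas and Stergiopoulou \cite{MS} proved periodicity of Ext from Weyl modules to Weyl or simple modules over Schur algebras, with a weaker hypothesis on the first row. For symmetric groups they deduce periodicity of $\Ext^i$ between Specht modules for $p>3$ and $i\le p-2$, and of $H^i$ of Specht modules for $i\le 2p-4$.

\item Nagpal \cite{Nag} proved that $\dim H^i(S_n,V_n)$ is eventually periodic for a finitely generated $FI$-module $V$. Nagpal and Snowden \cite{NS} obtained the period $q$ and a linear range when $V$ has degree at most $r$. Here the first argument of Ext is trivial. Moreover, simple modules and Young modules do not in general form finitely generated $FI$-modules.
\end{itemize}

Let $\Serre_n^{\le r}$ be the category of all finite dimensional $kS_n$-modules whose composition factors are of the form $D^{\lambda(n)}$ with $|\lambda|\le r$. Put
\[
d(n)=\begin{cases}
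\lceil (2-3/p)(n-2r+1)\rceil-2 & \text{if $p$ is odd},\\
\lceil (n-2r)/2\rceil-2 & \text{if $p=2$}.
\end{cases}
\]
Our main result is Theorem \ref{main}: \emph{if $m\ge n>2r$, $m\equiv n \pmod q$ and $d(n)\ge1$, then Harman's equivalence extends to an equivalence $\Phi:\Serre_m^{\le r}\to\Serre_n^{\le r}$, and there are natural isomorphisms
\[
\Ext^i_{S_m}(V,W)\cong\Ext^i_{S_n}(\Phi V,\Phi W)\qquad (i\le d(n))
\]
compatible with Yoneda products.}

Thus the period which works for Hom works in every degree. The range includes $n>2r+i$ for odd $p$, and is $n>2r+2i+2$ for $p=2$. For each odd prime the statement becomes false with $d(n)+1$ in place of $d(n)$, and for $p=2$ the range is within two degrees of the best possible. The condition $d(n)\ge1$ excludes no $n>2r$ when $p\ge5$. It excludes $n=2r+1$ when $p=3$, where the conclusion can fail, and $n\le 2r+4$ when $p=2$, which we leave open.

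\begin{itemize}
\item Section 1 collects background and derives two lemmas from it.
\item Section 2 interpolates the bar complexes of symmetric groups by a dg category depending on a $p$-adic integer $t$. We prove that its derived category is unchanged by $t\mapsto t+q$, and deduce the main theorem.
\item Section 3 treats numerical invariants, sharpness, and Deligne's category.
\end{itemize}

\noindent\textbf{Remark:} Harman's argument uses the fact that compositions of maps between permutation modules are given by integer valued polynomials of degree at most $r$. For cochains the degrees are unbounded, so adding $q$ points does not respect composition. The new step is Proposition \ref{omega}, which shows that only degrees at most $r$ can obstruct a correction up to homotopy.

\section{Notation and background}

The field $k$ and the numbers $r,q$ are fixed throughout. As in \cite{Har}, the symbols $M(\nu)$, $Y(\nu)$, $S^\nu$, $S_\nu$ and $D^\nu$ denote permutation, Young, Specht, dual Specht and simple modules. We write $D^b(S_n)$ for the bounded derived category of finite dimensional $kS_n$-modules.

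\subsection{Permutation modules}

Let $\Lambda=\{\alpha\in\mathbb N^r:|\alpha|\le r\}$. A \emph{coloring of type} $\alpha$ of a finite set $A$ is a map $x:A\to\{0,\dots,r\}$ taking each value $c\ge1$ exactly $\alpha_c$ times. Its support is the set where it is nonzero. Let $M^\alpha_n$ be the vector space with basis the colorings of $[n]$ of type $\alpha$. It is a self-dual $S_n$-module, and $M_n^\lambda=M(\lambda(n))$. Extension by zero makes $M^\alpha$ an $FI$-module.

Call an equivariant map $M^\alpha_n\to M^\beta_n$ \emph{lowering} if it sends each coloring $y$ to a combination of colorings $x$ with $x\le y$ pointwise. The coefficients then depend only on the restrictions to $\supp y$. So a lowering map makes sense for all $n$ at once, and is a map of $FI$-modules.

\subsection{Schur algebras and Specht complexes}\label{schur}

Let $n>2r$. Let $Young_n^{\le r}$ be the category of summands of finite sums of the $M_n^\alpha$, and let $\cK_n$ be its bounded homotopy category. We use the following facts; see \cite{Don} and \cite[\S\S1.2, 1.3, 2.3]{Har}.

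The modules over the Schur algebra $S(n,n)$ with composition factors among the $L(\lambda(n)')$, $|\lambda|\le r$, form a highest weight category $\cS_n$. Write $\Delta_\lambda$ and $\nabla_\lambda$ for its standard and costandard objects. The Schur functor twisted by the sign, denoted $\tilde{\mathcal F}$, is exact. It takes $\Delta_\lambda$ and $\nabla_\lambda$ to $S^{\lambda(n)}$ and $S_{\lambda(n)}$. It takes the corresponding simple object to $D^{\lambda(n)}$, or to zero if $\lambda$ is $p$-singular. It restricts to an equivalence from the tilting objects to $Young_n^{\le r}$, sending $T(\lambda(n)')$ to $Y(\lambda(n))$.

The bounded derived category of $\cS_n$ is the bounded homotopy category of its tilting objects. We therefore identify $D^b(\cS_n)$ with $\cK_n$, and $\tilde{\mathcal F}$ with the obvious functor $\cK_n\to D^b(S_n)$. Induction on the poset gives
\begin{equation}\label{heart}
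\cS_n=\langle \Delta_\lambda[j]: |\lambda|\le r,\ j\ge0\rangle\cap\langle\nabla_\lambda[-j]: |\lambda|\le r,\ j\ge0\rangle,
\end{equation}
where the brackets denote closure under extensions.

The next lemma uses the resolutions of Santana and Yudin, which were applied to periodicity in \cite{MS}.

\begin{lemma}\label{specht}
For each partition $\lambda$ with $|\lambda|\le r$ there is a bounded complex $X_\lambda=(M^\lambda\to X_\lambda^1\to\cdots)$ of finite sums of the $M^\alpha$, with lowering differentials, such that $X_{\lambda,n}\cong\Delta_\lambda$ and $X_{\lambda,n}^*\cong\nabla_\lambda$ in $\cK_n$ for all $n>2r$.
\end{lemma}

\begin{proof}
Let $E=(k^{r+1})^{\otimes n}$ and $S=\mathrm{End}_{S_n}(E)$, with weight idempotents $\xi_\nu$. Let $J\subset S$ be the span of the lowering maps between distinct weight spaces. By \cite{SY} (see also \cite[\S4.2]{MS}), the Weyl module of highest weight $\lambda(n)$ has a resolution with $j$th term
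\[
\bigoplus_{\nu^1\rhd\cdots\rhd\nu^j\rhd\lambda(n)} S\xi_{\nu^1}\otimes\xi_{\nu^1}J\xi_{\nu^2}\otimes\cdots\otimes\xi_{\nu^j}J\xi_{\lambda(n)}
\]
and the bar differential. Here the $\nu^i$ are compositions, and the zeroth term is $S\xi_{\lambda(n)}$. Each $\nu^i$ is $\alpha(n)$ for some $\alpha\in\Lambda$, and composition of lowering maps is independent of $n$. Thus the resolution is $\Hom_{S_n}(X_{\lambda,n},E)$ for a complex $X_\lambda$ of the stated form.

Let $\mathcal T\subset\cK_n$ be the thick subcategory generated by the $M(\mu(n))$, or equivalently the $Y(\mu(n))$, with $\mu(n)\rhd\lambda(n)$. No such $\mu(n)$ is a weight of the Weyl module, so $X_{\lambda,n}$ is left orthogonal to $\mathcal T$. It is isomorphic to $Y(\lambda(n))$ in $\cK_n/\mathcal T$. The object $\Delta_\lambda$ has the same two properties. The quotient functor is fully faithful on the left orthogonal of $\mathcal T$, so $X_{\lambda,n}\cong\Delta_\lambda$. Young modules are self-dual, so the same argument with right orthogonals gives $X_{\lambda,n}^*\cong\nabla_\lambda$.
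\end{proof}

\subsection{$FI$-modules and homological stability}\label{fi}

The ring $\bigoplus_m H_*(S_m,k)$ is free graded commutative, and polynomial when $p=2$ \cite{Nak,CLM}. One generator lies in $H_0(S_1)$, and multiplication by it is stabilization. Every other generator lies in some $H_i(S_{p^l})$ with $l\ge1$ and $i\ge(2p-3)p^{l-1}$, and one of them lies in $H_{2p-3}(S_p)$. Setting $\theta=2-3/p$, we get
\begin{equation}\label{nakaoka}
H_i(S_m,S_{m-1};k)=0\qquad\text{for } i<\theta m.
\end{equation}

An $FI$-module is \emph{induced} if it is a sum of modules $I(E)$, where $E$ is a representation of some $S_c$ and $I(E)_m=\mathrm{Ind}_{S_c\times S_{m-c}}^{S_m}(E\boxtimes k)$. The $M^\alpha$ are examples. A module is \emph{semi-induced} if it has a finite filtration with induced quotients. Both classes are closed under tensor products, and bounds on degrees of generators add. Let $H_l^{FI}$ be the derived functors of the functor of minimal generators. We need two sets of facts.

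\begin{enumerate}
\item[(a)] (\cite{CE}) Induced modules have no higher $FI$-homology. If $V$ vanishes in degrees above $h$, then $H^{FI}_l(V)$ vanishes in degrees above $h+l$.

\item[(b)] (\cite[\S2]{NS}) The derived saturation functor $R\mathbf S$ kills finitely generated torsion modules and fixes finitely generated induced modules. Suppose $V$ is finitely generated and $\dim V_m=O(m^r)$. Then $R\mathbf S(V)$ is represented by a complex $I^0\to\cdots\to I^r$ with $I^j$ semi-induced and generated in degrees at most $r-j$. For $j\ge1$ its $j$th cohomology vanishes in degrees above $2r-2j$.
\end{enumerate}

For a bounded complex $U$ of $FI$-modules, let $H_i(m;U)$ be the homology of the cone of the map of group chain complexes $C_*(S_{m-1},U_{m-1})\to C_*(S_m,U_m)$. Shapiro's lemma, the K\"unneth formula and \eqref{nakaoka} show that if $V$ is semi-induced and generated in degrees at most $c$, then
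\begin{equation}\label{induced}
H_i(m;V)=0\qquad\text{for } i<\theta(m-c).
\end{equation}

\begin{lemma}\label{twisted}
Let $U=X_\lambda\otimes X_\mu$ and $m>n>2r$. Then $H_i(m;U)=0$ for $i\le d(n)+1$.
\end{lemma}

\begin{proof}
By Lemma \ref{specht} the higher cohomology of $X_\lambda$ is torsion. Hence $X_\lambda\simeq R\mathbf S(H^0X_\lambda)$, and (b) applies to $X_\lambda$ and likewise to $X_\mu$.

Suppose $p$ is odd, so that $\theta\ge1$. By (b), $U$ is quasi-isomorphic to a bounded complex in degrees $j\ge0$ whose $j$th term is semi-induced and generated in degrees at most $2r-j$. If $i\le d(n)+1$ then $i<\theta(m-2r)$, so $i+j<\theta(m-2r+j)$. By \eqref{induced} no term contributes to $H_i(m;U)$.

Suppose $p=2$, so that $\theta=1/2$, and put $V=H^0U$. By (b) and the K\"unneth formula, $H^jU$ vanishes in degrees above $2r-j$ for $j\ge1$. In particular $H_i(m;U)=H_i(m;V)$. The $FI$-hyperhomology of $U$ lies in degrees at most $2r$, because its terms are induced from those degrees. By (a), $H^{FI}_{l+j+1}(H^jU)$ lies in degrees at most $2r+l+1$ for $j\ge1$. The triangle $V\to U\to\tau_{\ge1}U$ now shows that $H_l^{FI}(V)$ lies in degrees at most $2r+1+l$.

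The kernel of the surjection $\bigoplus_{a\le 2r+1}I(V_a)\to V$ satisfies the same bounds increased by one. Iterating, we resolve $V$ by induced modules $V^{(l)}$ generated in degrees at most $2r+1+l$. If $i\le d(n)+1$ then $i<(m-2r-1)/2$, and \eqref{induced} gives $H_{i-l}(m;V^{(l)})=0$ for all $l\ge0$. Hence $H_i(m;V)=0$.
\end{proof}

\subsection{Cosimplicial categories and Hopf modules}\label{dg}

Let $N$ be the exact functor of normalized cochains on cosimplicial vector spaces. The Alexander--Whitney map $NA\otimes NB\to N(A\otimes B)$ is an associative quasi-isomorphism. It turns a category enriched in cosimplicial vector spaces into a dg category, and likewise for modules. For two such categories the shuffle map $N(A\otimes B)\to NA\otimes NB$ is a dg functor \cite[\S17]{EM}, \cite[Ch.~5]{AM}. The shuffle map is the identity when the second factor is the constant space $k$. We usually omit $N$ from the notation.

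For dg modules see \cite{Kel}. Left modules are covariant and right modules are contravariant. We write $\perf(A)$ for the thick subcategory generated by the representable modules in the derived category of right $A$-modules.

Finally, let $H$ be a Hopf algebra with augmentation ideal $H_+$. A \emph{Hopf module} is a right module and comodule $M$ whose coaction satisfies $\delta(mh)=\delta(m)\delta(h)$. The fundamental theorem \cite[Theorem 4.1.1]{Sw} says that the coaction induces a natural isomorphism of $H$-modules
\begin{equation}\label{hopf}
M\cong (M/MH_+)\otimes H .
\end{equation}
Every connected graded bialgebra is a Hopf algebra.

\section{Derived stability and periodicity}

We begin with permutation modules, for which cochains can be described by counting patterns. Other modules enter only in the last subsection.

\subsection{Polynomial cochains}

Let $\alpha,\beta\in\Lambda$. A \emph{pattern} $P$ of type $(\alpha,\beta)$ and degree $i$ is an isomorphism class of tuples $(A;y,x;<_0,\dots,<_i)$. Here $A$ is a finite set, the \emph{source} $y$ and \emph{target} $x$ are colorings of types $\alpha$ and $\beta$, and the $<_j$ are total orders on $A$. Put $|P|=|A|$, and call the points of $\supp y\cup\supp x$ \emph{marked}.

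The $k$-valued functions on patterns form a cosimplicial vector space, by omitting and repeating orders. In each degree we compose them like matrices:
\[
(g\circ f)(A;z,x;<_\bullet)=\sum_y g(A;y,x;<_\bullet)\,f(A;z,y;<_\bullet).
\]

Let $\cC_n(\alpha,\beta)$ be the space of functions on patterns of size $n$. The set $\Ord(n)$ of orders on $[n]$ is an $S_n$-torsor, and $\cC_n(\alpha,\beta)$ consists of the equivariant maps $\Ord(n)^{\bullet+1}\to\Hom_k(M_n^\alpha,M_n^\beta)$. So it is the bar complex for $\Ext^*_{S_n}(M_n^\alpha,M_n^\beta)$, and its dg composition is the cup product. The dg category $\cC_n$ acts by cup product on the injective bar resolutions of the $M_n^\alpha$. Tensoring with these gives a fully faithful triangulated functor $\perf(\cC_n)\to D^b(S_n)$.

For patterns $P,Q$ of the same type and degree, let $[P](Q)$ be the number of subsets of $Q$ which contain all marked points and on which $Q$ restricts to $P$. The functions $[P]$ are linearly independent, being unitriangular with respect to size. Let $\cE(\alpha,\beta)$ be their span. For each $m$, the $[P]$ with $|P|=m$ span a cosimplicial subspace isomorphic to $\cC_m(\alpha,\beta)$. Functions of this kind, with their pointwise product and the coproduct below, were studied by Vargas \cite{Var} and Penaguiao \cite{Pen}.

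Define the \emph{weight} of $P$ to be $|P|-|\alpha|$, and let $F_w\cE$ be the span of the $[P]$ of weight at most $w$. Let $\cZ=\cE(0,0)$. It acts on functions of any type by pointwise multiplication, after forgetting the colorings, and composition is bilinear for this action.

\begin{lemma}\label{product}
If $P$ has type $(\alpha,\beta)$ and $P'$ has type $(\beta,\gamma)$, then $[P']\circ[P]$ is a combination of functions $[Q]$ with
\[
|\beta|\le|Q|\le|P|+|P'|-|\beta|.
\]
Thus $\cE$ is a filtered cosimplicial category. Its morphism spaces are filtered modules over the commutative cosimplicial algebra $\cZ$.
\end{lemma}

\begin{proof}
The composite counts triples consisting of an intermediate coloring $y$, a copy of $P$ and a copy of $P'$. Both copies contain $\supp y$. Sort the triples by the union of the two copies. The number with a given union depends only on the pattern $Q$ induced on it, and this number is the coefficient of $[Q]$. The argument for multiplication by $\cZ$ is the same.
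\end{proof}

Let $P*P'$ be the disjoint union in which $P$ precedes $P'$ in every order, and put $(\delta f)(P,P')=f(P*P')$. Then
\[
\delta[Q]=\sum_{Q=Q'*Q''}[Q']\otimes[Q''].
\]
A coloring of a disjoint union is a pair of colorings. Hence $\delta$ is a functor from $\cE$ to the additive hull of $\cE\otimes\cE$, given on objects by $\alpha\mapsto\bigoplus_{\alpha'+\alpha''=\alpha}(\alpha',\alpha'')$. It preserves total weight, and $\delta(zf)=\delta(z)\delta(f)$ for $z\in\cZ$.

The functions $b_j(P)=\binom{|P|}{j}$ form a basis of a constant subalgebra $\cR\subset\cZ$. This is the ring of integer valued polynomials tensored with $k$. For $t\in\mathbb Z_p$, specialize along $b_j\mapsto\binom tj$ and define
\[
\cE_t=\cE\otimes_{\cR}k,\qquad \cD_t=\perf(\cE_t).
\]
Restriction to patterns of size $n$ is a functor $\cE_n\to\cC_n$. It induces a triangulated functor $\rho_n:\cD_n\to D^b(S_n)$ taking $\alpha$ to $M_n^\alpha$.

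Let $\bullet$ be the pattern with a single unmarked point. Put $(\sigma f)(P)=f(P*\bullet)$ and $\partial=\sigma-1$, and let $\cI(\alpha,\beta)$ be the kernel of $\partial$ on $\cE(\alpha,\beta)$. The formula for $\sigma$ also defines a surjection $\cC_m(\alpha,\beta)\to\cC_{m-1}(\alpha,\beta)$, dual to the stabilization map. Its kernel $K_m(\alpha,\beta)$ satisfies
\begin{equation}\label{relative}
H^iK_m(\alpha,\beta)=H_i(m;M^\alpha\otimes M^\beta)^*.
\end{equation}
The following is a version of Dold's splitting \cite{Dold}; compare the connections of \cite{NS}.

\begin{lemma}\label{dold}\
\begin{enumerate}
\item The map $\cI(\alpha,\beta)\to\cE_t(\alpha,\beta)$ is an isomorphism for every $t$.
\item The restriction $\cI(\alpha,\beta)\to\cC_n(\alpha,\beta)$ is surjective. Its kernels $J_n(\alpha,\beta)$ decrease with $n$, and restriction identifies $J_{m-1}/J_m$ with $K_m$.
\item $H^iJ_n(\alpha,\beta)=0$ for $i<\theta(n+1-2r)$.
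\end{enumerate}
\end{lemma}

\begin{proof}
Call $P$ reduced if it is not of the form $P'*\bullet$. We have $\partial[P'*\bullet]=[P']$, and $\partial[P]=0$ for reduced $P$. So $\partial$ is locally nilpotent, and the reduced $[P]$ form a basis of $\cI$. For $f\in\cI$ we have $\partial(b_jf)=b_{j-1}f$. Induction gives $\ker\partial^{\,l}=\bigoplus_{j<l}b_j\cI$ with each summand isomorphic to $\cI$. Thus $\cE=\cR\otimes\cI$, which proves (1).

A pattern of size $n$ is uniquely a reduced pattern of size at most $n$ followed by copies of $\bullet$, and elements of $\cI$ ignore those copies. By unitriangularity, the reduced $[P]$ with $|P|\le n$ restrict to a basis of $\cC_n$. The others restrict to zero. This proves (2), and shows that $J_n\cong\bigoplus_{m>n}K_m$ as a complex. Now (3) follows from \eqref{induced} and \eqref{relative}.
\end{proof}

Since $\cE_t$ lies in nonnegative degrees, $\cB_t=H^0\cE_t$ is a dg subcategory. We obtain a functor $\iota_t:\perf(\cB_t)\to\cD_t$. An element of $H^0\cI(\alpha,\beta)$ is a function which ignores the order and the unmarked points, so this space is the stable hom-space of \cite{Har}. For $n>2r$ it restricts isomorphically to $\Hom_{S_n}(M_n^\alpha,M_n^\beta)$. In that case $\perf(\cB_n)=\cK_n$, and $\rho_n\iota_n$ is the obvious functor $\cK_n\to D^b(S_n)$.

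\subsection{A module with one-dimensional cohomology}

For an integer $s\ge0$, let $\chi_s:\cZ\to k$ be evaluation at the $s$-fold concatenation $\bullet^s$. This is a map of cosimplicial algebras. Define, degree by degree,
\[
\cP_s=\cE\otimes_{\cZ,\chi_s}k .
\]
Then $\cP_s(0,0)=k$. Give $\cP_s$ the quotient filtration, and let $\cG=\bigoplus_{w\ge0}\cG_w$ be the associated graded category.

\begin{lemma}\label{pbw}
The right dg $\cG_0$-module $\cG_w(-,\beta)$ is quasi-isomorphic to a direct sum of shifts of modules $\cG_0(-,\beta')$ with $|\beta'|=|\beta|-w$.
\end{lemma}

\begin{proof}
In each cosimplicial degree, $H=\gr\cZ$ is a connected graded bialgebra. The component of $\delta$ in $\cE(\alpha,\beta)\otimes\cZ$ makes $\gr\cE(\alpha,\beta)$ a Hopf module, which is free over $H$ by \eqref{hopf}. Lift a homogeneous basis to elements $e_j$ of weights $w_j$. Then $F_w\cE(\alpha,\beta)=\bigoplus_j(F_{w-w_j}\cZ)e_j$, so the $e_j$ with $w_j\le w$ form a basis of $F_w\cP_s(\alpha,\beta)$. Therefore $\cG=\gr\cE/H_+\gr\cE$, and in particular $\cG_0=F_0\cE$. By naturality of \eqref{hopf} we have an isomorphism of graded cosimplicial spaces
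\begin{equation}\label{factor}
\gr\cE(\alpha,\beta)\cong\cG(\alpha,\beta)\otimes H.
\end{equation}

First take $\alpha=0$. The cohomology of $\gr_w\cE(0,\beta)=\cC_w(0,\beta)$ is $H^*(\prod_cS_{\beta_c},k)\otimes H^*(S_{w-|\beta|},k)$, and it is zero if $w<|\beta|$. That of the weight $w$ part of $H$ is $H^*(S_w,k)$. Take Poincar\'e series of cohomology in \eqref{factor}, recording both weight and degree. The series of $H$ has constant term $1$ and can be cancelled. We conclude that
\begin{equation}\label{pure}
\cG_w(0,\beta)\text{ is acyclic unless } w=|\beta|.
\end{equation}

For general $\alpha$ define a cosimplicial map
\[
\phi:\bigoplus_{\beta'+\beta''=\beta}\cE(0,\beta'')\otimes\cG_0(\alpha,\beta')\longrightarrow\cE(\alpha,\beta)
\]
as follows. If $P$ has underlying set $A$ and source $y$, put
\[
\phi(f\otimes h)(P)=f(P|_{A\setminus\supp y})\,h(P|_{\supp y}).
\]
Here a function is taken to be zero on patterns of the wrong type. Thus $\phi([Q]\otimes h)$ counts copies of $Q$ disjoint from $\supp y$, weighted by $h$. It is a combination of basis elements of weight $|Q|$.

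The map $\phi$ commutes with the coaction of $\cZ$, since uncolored points appended to $P$ lie outside $\supp y$. If we multiply $\phi([Q]\otimes h)$ by $[Q']\in\cZ$, the copies of $Q'$ meeting $\supp y$ contribute terms of lower weight. So $\gr\phi$ is $H$-linear. If we precompose with $h'\in\cG_0$, whose source $z$ satisfies $\supp z\supset\supp y$, then the copies of $Q$ meeting $\supp z$ contribute terms of lower weight. The remaining terms sum to $\phi([Q]\otimes(h\circ h'))$. So $\gr\phi$ is a map of Hopf modules and of right $\cG_0$-modules.

We claim that $\gr\phi$ is a quasi-isomorphism. Let $a=|\alpha|$ and fix $\supp y=[a]\subset[a+w]$. In weight $w$, the target becomes the complex of $S_a\times S_w$-equivariant maps
\[
\Ord(a+w)^{\bullet+1}\longrightarrow\bigoplus_{\beta'+\beta''=\beta}\Hom_k(M_a^\alpha,M_a^{\beta'})\otimes M_w^{\beta''}.
\]
The source is the same complex with $\Ord(a)\times\Ord(w)$ in place of $\Ord(a+w)$, and $\gr\phi$ is pullback along restriction of orders. Both are nonempty free $S_a\times S_w$-sets. So $\gr\phi$ is induced by a comparison of free resolutions of $k$, which proves the claim.

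By naturality of \eqref{hopf}, $\gr\phi=\bar\phi\otimes\mathrm{id}_H$, where $\bar\phi$ has components
\[
\bigoplus_{\beta'+\beta''=\beta}\cG_w(0,\beta'')\otimes\cG_0(-,\beta')\longrightarrow\cG_w(-,\beta).
\]
As a map of complexes $\bar\phi$ is a summand of $\gr\phi$, so it is a quasi-isomorphism. The Alexander--Whitney map lets us read the tensor products as tensor products of complexes, compatibly with the right action. The lemma now follows from \eqref{pure}.
\end{proof}

\begin{proposition}\label{omega}
If $q$ divides $s$, there is a left dg $\cP_s$-module $\omega$ such that $\omega(\alpha)$ is acyclic for $\alpha\ne0$, and $H^*\omega(0)$ is $k$ in degree zero.
\end{proposition}

\begin{proof}
We use dg modules with an additional grading by nonnegative weights. Let $L$ be the $\cG$-module which is $k$ at the object $0$, in weight and degree zero, and is zero elsewhere. It is a module because morphisms from $0$ to other objects have positive weight. We shall deform $L$ to $\omega$.

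In the derived category of graded $\cG$-modules, let $\cL$ be the localizing subcategory generated by the free modules on one generator of weight at most $r$.

\medskip\noindent\emph{Step 1: $L$ belongs to $\cL$.}
Call $X$ \emph{diagonal} if $X(\beta)_w$ is acyclic whenever $w\ne|\beta|$. The module $L$ is diagonal. We show by descending induction on $b$ that every diagonal $X$ which is acyclic in weights below $b$ lies in $\cL$. For $b>r$ such a module is acyclic.

For $b\le r$, choose a semifree resolution $Q$ of the $\cG_0$-module $X_b$, and place it in weight $b$. The module $X'=\cG\otimes_{\cG_0}Q$ lies in $\cL$, and the natural map $X'\to X$ is a quasi-isomorphism in weights at most $b$. By Lemma \ref{pbw}, the complex
\[
X'(\beta)_{b+w}=\cG_w(-,\beta)\otimes_{\cG_0}Q
\]
is quasi-isomorphic to a sum of shifts of complexes $Q(\beta')$ with $|\beta'|=|\beta|-w$. These are acyclic unless $|\beta|=b+w$. Hence $X'$ is diagonal, and the induction hypothesis applies to the cone of $X'\to X$.

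\medskip\noindent\emph{Step 2: a deformation to order $r$.}
Form the Rees category $\tilde\cP=\bigoplus_w(F_w\cP_s)\hbar^w$. Multiplication by $\hbar$ is injective on it, and $\tilde\cP/\hbar=\cG$ and $\tilde\cP/(\hbar-1)=\cP_s$. Put
\[
\tilde L(0)=k[\hbar]/\hbar^{r+1},\qquad \tilde L(\alpha)=0\quad(\alpha\neq0),
\]
with the evident action of $\tilde\cP(0,0)=k[\hbar]$. This is a $\tilde\cP$-module provided that every composite $0\to\beta\to0$ with $\beta\ne0$ and total weight at most $r$ vanishes in $\cP_s$. By Lemma \ref{product} such a composite is a combination of elements $\chi_s[Q]$ with $1\le|Q|\le r$. Each of these is $0$ or $\binom{s}{|Q|}$. The latter is zero in $k$ by Lucas's theorem, since $q\mid s$ and $r<q$.

\medskip\noindent\emph{Step 3: extension to all orders.}
Choose a semifree $\tilde\cP$-module $\tilde\omega$ on generators of weights at most $r$, with a map $\tilde\omega\to\tilde L$ which is a quasi-isomorphism in weights at most $r$. To construct it, start with the free module on $1\in\tilde L(0)$, repeatedly adjoin generators killing the kernel on cohomology in those weights, and take the union.

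For $w\le r$, multiplication by $\hbar$ from weight $w-1$ to weight $w$ is injective on both modules. By the five lemma, $\tilde\omega/\hbar\to\tilde L/\hbar=L$ is a quasi-isomorphism in weights at most $r$. Its cone is therefore right orthogonal to $\cL$. The cone also belongs to $\cL$, by Step 1 and the choice of generators. So it is zero, and $\tilde\omega/\hbar\simeq L$.

It follows that $\hbar:\tilde\omega_{w-1}\to\tilde\omega_w$ is a quasi-isomorphism for every $w\ge1$. The $\cP_s$-module $\omega=\tilde\omega/(\hbar-1)=\varinjlim_w\tilde\omega_w$ thus has the cohomology of $\tilde\omega_0$, which is $L$.
\end{proof}

\subsection{Periodicity for permutation modules}

\begin{theorem}\label{derived}
Let $t\in\mathbb Z_p$ and let $s\ge0$ be a multiple of $q$. There is a triangulated equivalence $\Psi:\cD_{t+s}\to\cD_t$ which fixes each object $\alpha\in\Lambda$ and induces the identity of $H^*\cI(\alpha,\beta)$ on graded morphism spaces. In particular $\cB_{t+s}=\cB_t$. Moreover $\Psi\iota_{t+s}\cong\iota_t$.
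\end{theorem}

\begin{proof}
By Vandermonde's identity, $\delta$ descends to a functor from $\cE_{t+s}$ to the additive hull of $\cE_t\otimes\cP_s$. Composing with the shuffle map gives a dg functor to the additive hull of $N\cE_t\otimes N\cP_s$. Hence
\[
\cN(\gamma,\alpha)=\bigoplus_{\alpha'+\alpha''=\alpha}\cE_t(\gamma,\alpha')\otimes\omega(\alpha'')
\]
is a dg bimodule, with $\cE_{t+s}$ acting on the left and $\cE_t$ on the right. Let $\Psi=-\otimes^L_{\cE_{t+s}}\cN$.

Choose a cocycle $v$ spanning $H^0\omega(0)$. The summands with $\alpha''\ne0$ are acyclic, so $g\mapsto g\otimes v$ is a quasi-isomorphism $\cE_t(-,\alpha)\to\cN(-,\alpha)$. Thus $\Psi$ fixes $\alpha$.

Now let $f\in\cI(\alpha,\beta)$ be a cocycle. The component of $\delta f$ with $\alpha''=\beta''=0$ is $(1\otimes\chi_s)\delta f=\sigma^sf=f$. So $f\cdot(1_\alpha\otimes v)$ equals $f\otimes v$ modulo acyclic summands. This identifies the map on graded morphism spaces. It is bijective by Lemma \ref{dold}(1). The objects $\alpha$ generate both perfect derived categories, so $\Psi$ is an equivalence.

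For the last assertion, write $\cB$ for $\cB_{t+s}=\cB_t$. The truncation $\tau_{\le0}\cN$ is a $\cB$-sub-bimodule of $\cN$, and $\tau_{\le0}\cN\to H^0\cN=\cB$ is a quasi-isomorphism. This gives a morphism $\cB\to\cN$ in the derived category of $\cB$-bimodules. By adjunction we get a morphism $\cE_t\to\cN$ in the derived category of $(\cB,\cE_t)$-bimodules. It sends the class of $1_\alpha$ to that of $1_\alpha\otimes v$, so it is an isomorphism. These two bimodules define $\iota_t$ and $\Psi\iota_{t+s}$.
\end{proof}

\subsection{From permutation modules to the Serre subcategory}

Following Harman, we use the highest weight category $\cS_n$ to reach the simple modules. For $n>2r$, let $\cH_n\subset\cD_n$ be the closure of $\iota_n(\cS_n)$ under extensions.

\begin{proposition}\label{compare}
For $X,X'\in\cH_n$ the map
\[
\Hom_{\cD_n}(X,X'[i])\longrightarrow\Hom_{D^b(S_n)}(\rho_nX,\rho_nX'[i])
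\]
is bijective for $i\le d(n)$ and injective for $i=d(n)+1$. If $d(n)\ge1$, then $\rho_n$ restricts to an equivalence $\cH_n\to\Serre_n^{\le r}$.
\end{proposition}

\begin{proof}
Call a pair of objects of $\cD_n$ good if it satisfies the first assertion. By the five lemma, goodness is preserved by extensions in either variable. It is also preserved by $X\mapsto X[1]$ and by $X'\mapsto X'[-1]$. By \eqref{heart} and Lemma \ref{specht}, it is enough to treat the pairs $(\iota_nX_{\lambda,n},\iota_nX_{\mu,n}^*)$.

Precomposition with a lowering map commutes with $\sigma$, because the intermediate coloring is then supported on marked points. The same holds for postcomposition with the transpose of a lowering map. We can therefore form total complexes $\cI(X_\lambda,X_\mu^*)$, $J_m(X_\lambda,X_\mu^*)$ and $K_m(X_\lambda,X_\mu^*)$. By Lemma \ref{dold}, the map in question is induced by the surjection
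\[
\cI(X_\lambda,X_\mu^*)\longrightarrow\cC_n(X_\lambda,X_\mu^*).
\]
We must show that its kernel $J_n(X_\lambda,X_\mu^*)$ has no cohomology in degrees $i\le d(n)+1$.

The kernel is filtered by the $J_m(X_\lambda,X_\mu^*)$, with quotients $K_m(X_\lambda,X_\mu^*)$ for $m>n$. As in \eqref{relative}, the $i$th cohomology of such a quotient is dual to $H_i(m;X_\lambda\otimes X_\mu)$. It vanishes in the required degrees by Lemma \ref{twisted}. For large $m$ the cohomology of $J_m(X_\lambda,X_\mu^*)$ also vanishes in these degrees, by Lemma \ref{dold}(3) and the boundedness of $X_\lambda$ and $X_\mu$. This proves the first assertion.

On $\cS_n$ we have $\rho_n\iota_n=\tilde{\mathcal F}$. So $\rho_n$ maps $\cH_n$ into $\Serre_n^{\le r}$, and its image contains all the simple objects. If $d(n)\ge1$, this functor is fully faithful, and every class in $\Ext^1_{S_n}(\rho_nX,\rho_nX')$ lifts to a morphism $X\to X'[1]$. Completing that morphism to a triangle shows that the essential image is closed under extensions. It is therefore all of $\Serre_n^{\le r}$.
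\end{proof}

\begin{theorem}\label{main}
Let $m\ge n>2r$ with $m\equiv n\pmod q$ and $d(n)\ge1$. There is a $k$-linear equivalence $\Phi:\Serre_m^{\le r}\to\Serre_n^{\le r}$ with the following properties.
\begin{enumerate}
\item It extends Harman's equivalence $Rep(S_m)^{\le r}\cong Rep(S_n)^{\le r}$. For $|\lambda|\le r$ it takes the permutation, Young, Specht, dual Specht and simple modules labeled by $\lambda(m)$ to those labeled by $\lambda(n)$.
\item For all $V,W\in\Serre_m^{\le r}$ and $0\le i\le d(n)$ there are natural isomorphisms
\[
\Ext^i_{S_m}(V,W)\cong\Ext^i_{S_n}(\Phi V,\Phi W).
\]
They are given by $\Phi$ for $i=0$. Within this range of degrees they commute with Yoneda products and connecting homomorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{derived} with $t=n$ and $s=m-n$. The identification $\cB_m=\cB_n$ is the identity on stable hom-spaces, so it is Harman's equivalence on permutation modules. The induced equivalence $\cK_m\cong\cK_n$ fixes the complexes $X_\lambda$ and $X_\lambda^*$. By Lemma \ref{specht} and \eqref{heart} it restricts to an equivalence $\cS_m\cong\cS_n$. This preserves the labels of standard and costandard objects, and hence those of simple and tilting objects.

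Since $\Psi\iota_m\cong\iota_n$, the functor $\Psi$ restricts to an equivalence $\cH_m\to\cH_n$. As $d(m)\ge d(n)\ge1$, Proposition \ref{compare} lets us define $\Phi$ as the composite
\[
\Serre_m^{\le r}\xrightarrow{\ \rho_m^{-1}\ }\cH_m\xrightarrow{\ \Psi\ }\cH_n\xrightarrow{\ \rho_n\ }\Serre_n^{\le r}.
\]
The twisted Schur functors intertwine $\Phi$ with $\cS_m\cong\cS_n$. Harman's equivalence is the one induced by $\cS_m\cong\cS_n$ through these functors, so (1) follows.

For $i\le d(n)$, each of $\rho_m$, $\Psi$ and $\rho_n$ is bijective on morphisms of degree $i$ between the objects concerned. This gives the isomorphisms in (2). Yoneda products are compositions in the derived category, so they are preserved. A short exact sequence in $\Serre_m^{\le r}$ lifts to a triangle with terms in $\cH_m$, as in the previous proof. The three functors are triangulated, so they preserve its class in degree one, and hence its connecting homomorphisms.
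\end{proof}

\section{Applications, sharpness, and questions}

\subsection{Numerical consequences}

Theorem \ref{main} immediately gives the following.

\begin{corollary}
Let $|\lambda|,|\mu|\le r$ and $i\ge1$. Let $V_n$ be one of the five families of modules in Theorem \ref{main}(1), labeled by $\lambda(n)$, and let $W_n$ be one labeled by $\mu(n)$. Then $\dim\Ext^i_{S_n}(V_n,W_n)$ depends only on $n$ modulo $q$, provided $n>2r+i$ for odd $p$, or $n>2r+2i+2$ for $p=2$. In the same range, the algebra
\[
\bigoplus_{|\lambda|,|\mu|\le r}\Ext^*_{S_n}(D^{\lambda(n)},D^{\mu(n)}),
\]
taken modulo degrees above $i$, depends only on $n$ modulo $q$.
\end{corollary}

One may also take for $V_n$ or $W_n$ the values of a finitely generated $FI$-module which is the cokernel of a map of free modules generated in degrees at most $r$. Indeed $\Phi$ is exact, and it preserves such a presentation because the presentation consists of stable maps between permutation modules.

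\subsection{Sharpness}

\noindent\textbf{The period.} A nonzero composite $k\to M(n-j,j)\to k$ exists exactly when $\binom nj\ne0$ in $k$. If $q\mid n$, there is none for $1\le j\le r$. An equivalence matching permutation modules then forces $\binom mj=0$ for the same $j$, and so $q\mid m$. The period is written as $p^{\lceil\log_pr\rceil}$ in \cite{Har}. This equals $q$ unless $r$ is a power of $p$, in which case it has to be replaced by $q$, the value used in \cite{OTI}.

\medskip\noindent\textbf{The range for odd $p$.} Take $r=1$, so that $d(p)=2p-6$. For $n\ge p$ let $M=M(n-1,1)$ and $S=S^{(n-1,1)}$, so that $S^*=M/k$. The restriction of $S$ to $S_{n-1}$ is the natural permutation module. Hence $\Ext^j_{S_n}(S,M)=H^j(S_{n-2},k)$, which is zero for $0<j<2p-3$. It follows that
\[
\Ext_{S_n}^{2p-5}(S,S^*)\cong\Ext_{S_n}^{2p-4}(S,k)\cong H^{2p-3}(S_n,S_{n-1};k).
\]
By Section \ref{fi} this is nonzero for $n=p$ and zero for $n>p$. So periodicity fails in degree $d(p)+1$. For $p=3$ that degree is $1$, so the hypothesis $d(n)\ge1$ cannot be dropped from Theorem \ref{main}(1).

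\medskip\noindent\textbf{The range for $p=2$.} Let $V=M(n-r,1^r)$. By Mackey's formula, $\Ext^i_{S_n}(V,V)$ is a sum of the spaces $H^i(S_{n-c},k)$ for $r\le c\le 2r$, with positive multiplicities independent of $n$. By Section \ref{fi}, $\dim H^i(S_j,k)$ is nondecreasing in $j$ and jumps at $j=2i$. So for every $r$ and $n>2r$, periodicity fails in degree $\lfloor(n-2r)/2\rfloor+1\le d(n)+3$.

\medskip\noindent\textbf{The category.} For $p=2$ and $n\ge2r+2$, the category $\Serre_n^{\le r}$ is strictly larger than those of \cite{Har}, whose objects are subquotients of sums of the $M_n^\alpha$. To see this, take disjoint transpositions $s_0,\dots,s_r$ and put $\epsilon=\prod_j(1-s_j)$. Every coloring of type $\alpha\in\Lambda$ is fixed by some $s_j$, so $\epsilon$ kills all these subquotients.

The permutation module on $S_n/A_{n-r}$ is a self-extension of $M(n-r,1^r)$, so it lies in $\Serre_n^{\le r}$. Choose an $r$-tuple with one entry moved by each of $s_1,\dots,s_r$. A coset lying over this tuple has trivial stabilizer in $\langle s_0,\dots,s_r\rangle$, and so is not killed by $\epsilon$.

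\subsection{The cohomology of Deligne's category}

Let $k$ be finite and let $\cU$ be a nonprincipal ultrafilter on $\mathbb N$. Deligne's pre-Tannakian category $\cA$, described in \cite[\S3.3]{Har}, is generated by the natural permutation object in $\prod_\cU Rep(S_n)$. Its objects are the subquotients of finite sums of tensor powers of that object. Polynomial cochains show that $\cA$ contains all the homological algebra of its objects.

\begin{theorem}
For all $V,W\in\cA$ and $i\ge0$, the natural map
\[
\Ext^i_\cA(V,W)\longrightarrow\prod\nolimits_\cU\Ext^i_{S_n}(V_n,W_n)
\]
is bijective. In particular $\Ext^*_\cA(\mathbf 1,\mathbf 1)\cong H^*(S_\infty,k)$ as algebras, where $S_\infty=\bigcup_nS_n$.
\end{theorem}

\begin{proof}
By rigidity we may take $V=\mathbf 1$. Choose $r$ so that $W$ is a subquotient of a finite sum of objects $M^\alpha$, and let $t\in\mathbb Z_p$ be the limit of $n$ along $\cU$. For almost all $n$ we have $n>2r$ and $n\equiv t\pmod q$, and the corresponding categories $\cS_n$ are identified with each other. The Schur functor is multiplication by an idempotent, so $W_n$ is the image of a subquotient of a fixed tilting object. There are finitely many such subquotients since $k$ is finite, so one of them serves for almost all $n$. Hence $W$ is quasi-isomorphic to a fixed bounded complex $X$ of summands of sums of the $M^\alpha$.

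Restriction to patterns of size $n$ defines $\cE_t(0,\alpha)\to\prod_\cU\cC_n(0,\alpha)$. By Lemma \ref{dold} and the finiteness of the cohomology groups, this is a quasi-isomorphism. The same then holds with $X$ in place of $\alpha$. So any class in $\prod_\cU H^i(S_n,W_n)$ is represented by a cocycle $f\in\cE_t(0,X)$. Let $l$ bound the sizes of the patterns occurring in $f$.

Let $O_n$ be the span of the functions on $\Ord(n)$ which depend only on the order induced on some $l$-element subset. It contains the constants and is a quotient of $M(n-l,1^l)$, so it defines an object $O\in\cA$. The subcomplex $O_n^{\otimes(\bullet+1)}$ of the unnormalized bar resolution is a resolution of $k$: any linear retraction $O_n\to k$ contracts it. The value of $[P]$ is a sum, over subsets of size $|P|$, of products of functions of the separate orders on that subset. Therefore $f$ defines a chain map
\[
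\mathbf 1\longrightarrow \mathrm{Tot}\big(O^{\otimes(\bullet+1)}\otimes X\big)[i]\simeq W[i]
\]
over $\cA$ which represents the given class. This proves surjectivity.

We prove injectivity by induction on $i$, the case $i=0$ being clear. Let $i>0$ and suppose $\xi\in\Ext^i_\cA(\mathbf 1,W)$ maps to zero. Choose a monomorphism $W\to W'$ in $\cA$ which kills $\xi$. Then $\xi$ is the boundary of some $\eta\in\Ext_\cA^{i-1}(\mathbf 1,W'/W)$. The image of $\eta$ lifts to $\prod_\cU H^{i-1}(S_n,W'_n)$. By bijectivity in degree $i-1$, the class $\eta$ lifts to $\Ext^{i-1}_\cA(\mathbf 1,W')$, and so $\xi=0$.
\end{proof}

\subsection{Further questions}

\noindent\textbf{Characteristic two:} Does Theorem \ref{main} hold for all $n>2r$, in the range $2i\le n-2r$? For $r=0$ the Serre subcategories of $S_1$ and $S_2$ differ, so some small cases must be excluded. We do not know the exact boundary.

\medskip\noindent\textbf{Tensor structure:} The construction of $\omega$ ignores tensor products, and we have not shown that the isomorphisms on Ext respect them. Can $\Psi$ be made compatible with tensor products and with the categorical $\widehat{\mathfrak{sl}}_p$-action, as the functors of \cite{OTI} are?

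\end{document}
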